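# Incompressible Euler equations with stochastic forcing: a pathwise geometric proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurelli, Modin and Schmeding proved local existence and uniqueness for the Euler equations with additive noise on a compact manifold, possibly with boundary, in both Lagrangian and Eulerian form. We give a short proof of both theorems. Subtracting the noise from the particle velocity turns the Lagrangian equation into an ordinary differential equation with Lipschitz coefficients. The Eulerian equation then follows from the classical chain rule, for every $s>d/2+1$ and every continuous adapted noise of class $H^{s+2}$. Stochastic calculus is needed only to recognise the solution as a Stratonovich solution.

**MSC2020:** 35Q31 (primary); 60H15, 76B03, 58D05

**Keywords:** stochastic Euler equation, Sobolev diffeomorphisms, Ebin–Marsden theory, Doss–Sussmann transformation

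## Introduction and main results

Arnold [Ar66] recognised the motions of an ideal fluid as the geodesics of the group of volume preserving diffeomorphisms. Ebin and Marsden [EM70] made this into an existence proof: on diffeomorphisms of Sobolev class the geodesic spray is a smooth vector field, so Picard iteration applies.

Randomly forced Euler equations have mostly been studied by PDE methods. We refer to [BF99] for two dimensions, to [MV00, Ki09] for the whole space, and to [GV14] for bounded domains and multiplicative noise. The Ebin–Marsden method was extended to additive noise by Maurelli, Modin and Schmeding [MMS19]. They solve a Stratonovich equation on the tangent bundle of the group for $s>d/2+1$, and deduce an Eulerian result for $s>d/2+4$. Brzeźniak, Maurelli and Schmeding [BMS23] developed the stochastic analysis on Hilbert manifolds further and lowered the second threshold to $s>d/2+1$. They also obtained maximal Lagrangian solutions and a no-loss-no-gain theorem, which we do not treat. These two papers are the closest to ours.

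Our observation is that the main theorems of [MMS19] can be proved one noise path at a time. The device is classical. Subtracting an additive noise from the Eulerian velocity goes back at least to Bensoussan and Temam [BT73]. Conjugating a drift by the flow of the noise is the method of Doss [Do77] and Sussmann [Su78]. For spatially constant noise, a random translation even leads back to the deterministic Euler equations (see the account of [MV00] in [BMS23]). Here we apply the Doss–Sussmann method on the tangent bundle of the diffeomorphism group, where the flow of the noise is a translation in each fibre.

We now describe the equations. Let $K$ be a compact oriented Riemannian manifold of dimension $d$, with volume form $\mu$ and smooth, possibly empty, boundary. Write $\mathfrak X^s_\mu$ for the divergence free $H^s$ vector fields tangent to $\partial K$, and $\Pi$ for the Leray projection. The *Eulerian form* of the system $\partial_tu+\nabla_uu+\nabla p=\dot W$, $\operatorname{div}u=0$ is

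$$u_t=u_0-\int_0^t\Pi\nabla_{u_r}u_r\,dr+W_t. \tag{E}$$

Let $\mathcal D=\mathrm{Diff}^s_\mu(K)$ be the group of volume preserving $H^s$ diffeomorphisms. The particle flow $\Phi$ formally satisfies $\nabla_{\dot\Phi}\dot\Phi+\nabla p\circ\Phi=\dot W\circ\Phi$. For $\eta=(\Phi,\dot\Phi)\in T\mathcal D$ this gives the *Lagrangian form*

$$d\eta=B(\eta)\,dt+\Sigma(\eta)\bullet dW. \tag{L}$$

Here $B$ is the geodesic spray, $\Sigma(\eta)V$ is the vertical lift of $V\circ\Phi$, and $\bullet$ indicates Stratonovich integration.

**First main theorem.** *Let $s>d/2+1$ and $u_0\in\mathfrak X^s_\mu$, and let $W$ be a Wiener process in $\mathfrak X^{s+2}_\mu$ with trace class covariance. There is an open neighbourhood $U$ of $\eta_0=(\mathrm{id},u_0)$ in $T\mathcal D$ with the following property. For every $T>0$, equation (L) has a strong solution on $[0,\tau\wedge T]$ starting at $\eta_0$, where $\tau>0$ is its exit time from $U$. Almost surely, any other solution starting at $\eta_0$ agrees with it as long as both are defined.*

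**Second main theorem.** *Let $s>d/2+1$ and $u_0\in\mathfrak X^s_\mu$, and let $W$ be any continuous adapted process in $\mathfrak X^{s+2}_\mu$ with $W_0=0$. There are an accessible stopping time $\tau>0$ and a progressively measurable solution of (E) on $[0,\tau)$ with continuous paths in $\mathfrak X^s_\mu$. Almost surely, any two such solutions agree as long as both are defined.*

These statements contain the two main theorems of [MMS19], with the same notions of solution. We use no result proved in [MMS19] or [BMS23]. Four parts of the original proof are no longer needed:

1. The existence theory for stochastic equations on Hilbert manifolds [MMS19, Theorem 1.10] is replaced by the Picard–Lindelöf theorem.
2. The $C^{1,1}$ regularity of $\Sigma$ in operator norm [MMS19, Lemma 2.9 and Proposition 2.11] plays no role.
3. We never differentiate the map $\eta\mapsto\dot\Phi\circ\Phi^{-1}$ between Sobolev spaces. The chain rule on $(0,\tau)\times K$ takes the place of [MMS19, Theorem 3.8 and Lemma 3.9], and no derivatives are lost.
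4. We never pass from (E) back to (L), since the classical energy estimate gives Eulerian uniqueness.

Section 1 solves second order equations with a random force on an abstract Hilbert manifold. Section 2 lists the deterministic facts about $\mathcal D$ that we need, all of which [MMS19] also takes from the literature. Section 3 proves both theorems. Section 4 covers deterministic forces and Eulerian exit times. For completeness, Appendix A proves the smoothness of the spray.

**Notation and conventions.** Differentiability is meant in the Fréchet sense. As in [MMS19], $s$ is an integer (see Remark 4.3). We fix a probability space with a complete, right continuous filtration $(\mathcal F_t)$, and take all paths of $W$ to be continuous. A stopping time is *accessible* if it is an increasing limit of strictly smaller stopping times. If $\tau=\infty$, then $[0,\tau]$ means $[0,\infty)$.

## 1 Second order stochastic equations on Hilbert manifolds

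**1.1.** Let $E,H$ be separable Hilbert spaces, $M$ a metrisable smooth manifold modelled on $H$, and $\pi\colon TM\to M$ the bundle projection. We fix $\eta_0\in TM$ together with

- a second order vector field $B$ on $TM$ of class $C^1$;
- a $C^2$ map $c\colon M\times E\to TM$ such that each $c(\Phi,\cdot)$ is a linear map into $T_\Phi M$.

Define fibre translations and their generator by

$$S_V(\eta)=\eta+c(\pi\eta,V),\qquad \Sigma(\eta)V=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}S_{\varepsilon V}(\eta).$$

In this section, (L) refers to these coefficients.

**1.2.** Choose a chart $\psi\colon O\to\psi(O)\subseteq H$ of $M$ with $T\psi(\eta_0)=(0,v_0)$. In the induced coordinates $(x,v)\in\psi(O)\times H$,

$$B(x,v)=(v,b(x,v)),\qquad S_V(x,v)=(x,v+e(x)V),\qquad \Sigma(x,v)V=(0,e(x)V).$$

The map $(x,V)\mapsto e(x)V$ is $C^2$, so its partial derivatives are $C^1$. Hence $e\colon\psi(O)\to L(E,H)$ is $C^1$, and so is

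$$F(x,v,V):=b(x,v)-(De(x)v)V.$$

**Definition 1.3.** Let $W\colon[0,\infty)\to E$ be a continuous path with $W_0=0$. A continuous curve $\eta$ in $TM$ starting at $\eta_0$ is a *pathwise solution* if $\xi_t:=S_{-W_t}(\eta_t)$ is a $C^1$ curve and

$$\dot\xi_t=TS_{-W_t}\big(B(\eta_t)\big). \tag{1}$$

In the chart, with $\eta=(x,v)$ and $\xi=(x,y)$, this is the ordinary differential equation

$$\dot x=v,\qquad \dot y=F(x,v,W_t),\qquad\text{where } v=y+e(x)W_t, \tag{2}$$

with initial value $(x_0,y_0)=(0,v_0)$.

**Proposition 1.4.** *There is an open neighbourhood $U$ of $\eta_0$, independent of $W$, such that:*

*(a) For each path $W$ there are $\tau\in(0,\infty]$ and a pathwise solution $\eta$ on $[0,\tau]$ whose exit time from $U$ is $\tau$.*

*(b) A continuous curve starting at $\eta_0$ which is a pathwise solution before its exit time from $U$ agrees with $\eta$ wherever both are defined.*

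*(c) If $W$ is an adapted process, then $\tau$ is an accessible stopping time and $\eta_{t\wedge\tau}$ is progressively measurable.*

*Proof.* For $\rho>0$ put

$$U=\{\|x\|<\rho,\ \|v-v_0\|<\rho\},\qquad \overline U=\{\|x\|\le\rho,\ \|v-v_0\|\le\rho\}.$$

Take $\rho$ so small that the ball $\{\|x\|\le2\rho\}$ lies in $\psi(O)$ and has closed preimage in $M$. Decreasing $\rho$, we may assume that the $C^1$ maps $e(x)V$ and $F$ are bounded and Lipschitz on $\overline U\times\{\|V\|\le\rho\}$. The first is linear in $V$ and the second is affine in $V$. Scaling $V$ therefore gives

$$\|e(\cdot)V\|_{\mathrm{Lip}}\le C\|V\|,\qquad \|F(\cdot,\cdot,V)\|_{\mathrm{Lip}}\le C(1+\|V\|)\qquad\text{for all }V\in E, \tag{3}$$

where $\|\cdot\|_{\mathrm{Lip}}$ is the supremum norm plus the Lipschitz constant on $\overline U$.

Extend $e$ and $F$ from $\overline U$ to all $x,v\in H$ by first projecting $x$ and $v$ to the nearest points of their respective closed balls. These projections are $1$-Lipschitz. The right hand side of (2) is now continuous in $(t,x,y)$ and globally Lipschitz in $(x,y)$, uniformly on bounded time intervals. By the Picard–Lindelöf theorem, the extended system has a unique solution on $[0,\infty)$, which is the limit of the Picard iterates. Let $\tau$ be the exit time of $(x,v)$ from $U$. It is positive by continuity, and on $[0,\tau]$ the extension has no effect. This proves (a).

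Let $\tilde\eta$ be a curve as in (b), with exit time $\sigma$ (infinite if it never exits). Before $\sigma$ it solves the same extended system. So $\tilde\eta_t=\eta_t$ for all $t<\sigma\wedge\tau$ in its domain, and by continuity for all such $t\le\sigma\wedge\tau$. If $\sigma<\tau$, then $\tilde\eta_\sigma=\eta_\sigma\in U$, which is impossible. This proves (b).

If $W$ is adapted, so are the Picard iterates. Hence $(x,v)$ is continuous and adapted, and thus progressively measurable. Its exit time $\tau$ is the increasing limit of the strictly smaller stopping times $n\wedge\inf\{t:\operatorname{dist}((x_t,v_t),U^c)\le1/n\}$. This proves (c). ∎

Now let $W$ be an $(\mathcal F_t)$-Wiener process in $E$ with trace class covariance $Q$. Let $(V_j)$ be the image of an orthonormal basis of $E$ under $Q^{1/2}$, and let $\Sigma_j$ be the vector field $\Sigma(\cdot)V_j$. The following notion of solution is that of [MMS19, Definition 1.4].

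**Definition 1.5.** A continuous, progressively measurable process $\eta$ in $TM$, defined up to a positive stopping time, is a *strong solution* of (L) if the following holds. For every $C^2$ map $h$ from $TM$ to a separable Hilbert space, almost surely and for all $t$ in the domain of $\eta$,

$$h(\eta_t)=h(\eta_0)+\int_0^tDh\circ B(\eta_r)\,dr+\int_0^tDh\circ\Sigma(\eta_r)\,dW_r+\frac12\int_0^t\sum_j(\Sigma_j\Sigma_jh)(\eta_r)\,dr. \tag{4}$$

Our only stochastic tool is Itô's formula in separable Hilbert spaces [BNVW08, Theorem 2.4]. It says that if $dz=a\,dt+G\,dW$ up to a stopping time, with $a$ and $G$ continuous and adapted, and if $g$ is $C^2$, then

$$dg(z)=Dg(z)a\,dt+Dg(z)G\,dW+\tfrac12\textstyle\sum_jD^2g(z)(GV_j,GV_j)\,dt.$$

**Theorem 1.6.** *The process $\eta$ of Proposition 1.4 is a strong solution of (L) on $[0,\tau\wedge T]$ for every $T>0$. Almost surely, any strong solution starting at $\eta_0$ agrees with $\eta$ wherever both are defined.*

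*Proof.* Let $\chi$ be a smooth radial function on $H$ which equals $1$ for $\|x\|\le3\rho/2$ and $0$ for $\|x\|\ge2\rho$. Multiplying by $\chi(x)$ lets us apply Itô's formula to maps defined only over the chart, as long as $\|x_t\|\le\rho$.

Let $(x,v)$ be any continuous adapted process in $\overline U$, defined up to a stopping time, with $\dot x=v$. Apply Itô's formula to the map $(x,V)\mapsto e(x)V$ and the process $(x,W)$. The second order term vanishes because the map is linear in $V$. We obtain the product rule

$$d\big(e(x)W\big)=(De(x)v)W\,dt+e(x)\,dW.$$

Consequently, for continuous adapted processes in $\overline U$, system (2) is almost surely equivalent to the Itô system

$$dx=v\,dt,\qquad dv=b(x,v)\,dt+e(x)\,dW. \tag{5}$$

The field $\Sigma_j=(0,e(x)V_j)$ depends only on $x$ and does not move $x$. Thus $\Sigma_j\Sigma_jh=D^2h(\Sigma_j,\Sigma_j)$ in the chart. This is the familiar absence of a Stratonovich correction in Langevin equations. It shows that (4) is exactly Itô's formula for (5), so $\eta$ is a strong solution.

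Conversely, let $\tilde\eta$ be a strong solution. Use (4) with $h(x,v)=\chi(x)\cdot(x,v)$, extended by zero to $TM$. This map is smooth by the choice of $\rho$, and on $U$ it is the identity in coordinates. Hence $\tilde\eta$ satisfies (5), and therefore (2), before it leaves $U$. Proposition 1.4(b) completes the proof. ∎

## 2 The spray on Sobolev diffeomorphisms

From now on $s>d/2+1$, so that $H^s\subseteq C^1$ and $H^{s-1}\subseteq C^0$ is a Banach algebra. We embed $K$ isometrically in some $\mathbb R^N$ and put $\mathcal H=H^s(K,\mathbb R^N)$. Maps $K\to K$ and vector fields on $K$ are then $\mathbb R^N$-valued functions. We write $\partial_uX$ for the componentwise derivative of such a function $X$ along a vector field $u$.

**2.1 (The group).** The set $\mathcal D$ is a topological group of $C^1$ diffeomorphisms. It is a smooth submanifold of $\mathcal H$, modelled on $\mathfrak X^s_\mu$, with

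$$T\mathcal D=\{(\Phi,u\circ\Phi):\Phi\in\mathcal D,\ u\in\mathfrak X^s_\mu\}\subseteq\mathcal H\times\mathcal H.$$

The Leray projection $\Pi$ is $L^2$-orthogonal and its kernel consists of the gradients. It maps $H^j$ vector fields boundedly onto $\mathfrak X^j_\mu$ for each $j\ge1$. See [EM70, §§2, 4, 6–8] and [Pa68].

**2.2 (Composition).** For every integer $\ell\ge0$ the map

$$H^{s+\ell}(K,\mathbb R^N)\times\mathcal D\to\mathcal H,\qquad (X,\Phi)\mapsto X\circ\Phi,$$

is of class $C^\ell$. If $\ell\ge1$, its derivative in $\Phi$ in the direction $u\circ\Phi$ is $(\partial_uX)\circ\Phi$. For fixed $\Phi$, composition is an automorphism of $H^j(K)$ for $0\le j\le s$. See [EM70, §§2, 6], and [IKT13] for detailed proofs on closed manifolds. The boundary case reduces to the closed one by extending $X$, and $\Phi$ near the identity, to the double of $K$, and then translating on the right.

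**2.3 (The spray).** The geodesic spray of the $L^2$ metric on $\mathcal D$ is

$$B(\Phi,u\circ\Phi)=\big(u\circ\Phi,\ (\partial_uu-\Pi\nabla_uu)\circ\Phi\big), \tag{6}$$

and it is a smooth second order vector field on $T\mathcal D$ [EM70, Theorem 11.2 and Proposition 14.2]. Appendix A contains a proof that (6) defines a smooth vector field.

## 3 Pathwise Ebin–Marsden theory for the stochastic Euler equation

We apply Section 1 with the spray (6) and with

$$M=\mathcal D,\qquad H=\mathfrak X^s_\mu,\qquad E=\mathfrak X^{s+2}_\mu,\qquad c(\Phi,V)=(\Phi,V\circ\Phi),\qquad \eta_0=(\mathrm{id},u_0).$$

Thus $S_V(\Phi,u\circ\Phi)=(\Phi,(u+V)\circ\Phi)$, and $\Sigma(\eta)V$ is the vertical lift of $V\circ\Phi$.

### Local well-posedness of the Lagrangian equation

*Proof of the first main theorem.* The map $c$ takes values in $T\mathcal D$ by 2.1 and is $C^2$ by 2.2. The field $B$ is smooth by 2.3. So Proposition 1.4 and Theorem 1.6 apply. ∎

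### From the Lagrangian to the Eulerian formulation

The next two statements are deterministic.

**Proposition 3.1.** *If $\eta_t=(\Phi_t,u_t\circ\Phi_t)$ is a pathwise solution on $[0,\tau]$, then $u$ is continuous in $\mathfrak X^s_\mu$ and satisfies (E) on $[0,\tau]$.*

*Proof.* The map $(\Phi,X)\mapsto X\circ\Phi^{-1}$ is continuous from $T\mathcal D$ to $\mathfrak X^s_\mu$ by 2.1 and 2.2. So $u$ is continuous in $H^s$, and $\Pi\nabla_uu$ is continuous in $H^{s-1}$.

Put $w=u-W$, so that $\xi=(\Phi,w\circ\Phi)$. By (6) and the derivative formula in 2.2, equation (1) reads

$$\dot\Phi=u\circ\Phi,\qquad \frac{d}{dt}(w\circ\Phi)=(\partial_uu-\Pi\nabla_uu-\partial_uW)\circ\Phi=(\partial_uw-\Pi\nabla_uu)\circ\Phi. \tag{7}$$

Both $\Phi$ and $w\circ\Phi$ are $C^1$ curves in $\mathcal H\subseteq C^1(K,\mathbb R^N)$, so they are $C^1$ functions of $(t,k)$. By the inverse function theorem, $(t,k)\mapsto(t,\Phi_t(k))$ is a $C^1$ diffeomorphism of $(0,\tau)\times(K\setminus\partial K)$. Hence $w$ is a $C^1$ function on this set, and the chain rule gives

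$$\frac{d}{dt}(w\circ\Phi)=(\partial_tw+\partial_uw)\circ\Phi.$$

Comparison with (7) yields $\partial_tw=-\Pi\nabla_uu$. Integrating in time gives (E) at every interior point of $K$. Both sides of (E) are continuous curves in $H^{s-1}\subseteq C^0$, so (E) holds in $H^{s-1}$ on $[0,\tau]$. ∎

**Lemma 3.2.** *If $u,\tilde u\in C([0,T],\mathfrak X^s_\mu)$ satisfy (E) with the same $u_0$ and the same path $W\in C([0,T],\mathfrak X^{s-1}_\mu)$, then $u=\tilde u$.*

*Proof.* The noise cancels in $z=u-\tilde u$. So $z$ is a $C^1$ curve in $L^2$, with $z_0=0$ and $\dot z=-\Pi(\nabla_uz+\nabla_z\tilde u)$. Since $u$ is divergence free and tangent to $\partial K$,

$$(\nabla_uz,z)_{L^2}=\tfrac12\int_K\operatorname{div}(|z|^2u)\,\mu=0.$$

Using $\Pi z=z$, we find

$$\frac{d}{dt}\|z\|_{L^2}^2=-2(\nabla_z\tilde u,z)_{L^2}\le2\|\nabla\tilde u\|_{L^\infty}\|z\|_{L^2}^2.$$

Gronwall's inequality gives $z=0$. ∎

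*Proof of the second main theorem.* Take $\eta$ and $\tau$ from Proposition 1.4. By Proposition 3.1, the associated field $u$ is continuous in $\mathfrak X^s_\mu$ and solves (E). It is progressively measurable because $u_t$ is a continuous function of $\eta_t$. Uniqueness follows by applying Lemma 3.2 to almost every path. ∎

## 4 Extensions of the main theorems

We treat three variants that also appear in [MMS19].

### Deterministic forces

**Proposition 4.1.** *Both main theorems remain true with an additional force $f\in C([0,\infty),\mathfrak X^{s+1}_\mu)$. That is, one may add $(0,f_t\circ\Phi)$ to $B$ in (L), and $\int_0^tf_r\,dr$ to the right hand side of (E).*

*Proof.* In the chart, the force adds $e(x)f_t$ to $b$ and to $F$. By 2.2 with $\ell=1$, the map $(x,f)\mapsto e(x)f$ is $C^1$ on $\psi(O)\times\mathfrak X^{s+1}_\mu$. It is linear in $f$, so the scaling behind (3) gives $\|e(\cdot)f_t\|_{\mathrm{Lip}}\le C\|f_t\|_{H^{s+1}}$ for small $\rho$.

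The proofs of Proposition 1.4 and Theorem 1.6 use only that $b$ is continuous, and bounded and Lipschitz on $\overline U$ locally uniformly in time. They therefore still apply. The second equation in (7) gains the term $f_t\circ\Phi$, whence $\partial_tw=-\Pi\nabla_uu+f$. In Lemma 3.2 the force cancels. ∎

### Exit times in the Eulerian formulation

The time $\tau$ in the second main theorem is an exit time of $\eta$. One can also use an exit time of $u$ itself.

**Proposition 4.2.** *Under the assumptions of the second main theorem, (E) has a unique maximal solution $u$. It is adapted and its lifetime $\tau^*$ is a stopping time. There is a deterministic open ball around $u_0$ in $\mathfrak X^s_\mu$ such that the exit time $\sigma$ of $u$ from this ball satisfies $\sigma\wedge T<\tau^*$ for all $T>0$.*

*Proof.* Fix a path $W$. By Lemma 3.2, all solutions are restrictions of one maximal solution. A solution on $[0,t_0]$ can be continued by applying Propositions 1.4 and 3.1 to the datum $u_{t_0}$ and the path $W'_t=W_{t_0+t}-W_{t_0}$. So the maximal interval has the form $[0,\tau^*)$. Moreover, $\tau^*>t$ holds exactly when $W|_{[0,t]}$ lies in the image of

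$$\Lambda\colon\{u\in C([0,t],\mathfrak X^s_\mu):u(0)=u_0\}\to C([0,t],\mathfrak X^{s-1}_\mu),\qquad \Lambda u=u-u_0+\int_0^{\cdot}\Pi\nabla_uu\,dr.$$

This map is continuous, and it is injective by Lemma 3.2. A continuous injection between Polish spaces has Borel image and Borel inverse [Ke95, Theorem 15.1]. Hence $\{\tau^*>t\}\in\mathcal F_t$, and $u|_{[0,t]}$ is $\mathcal F_t$-measurable on this event.

Choose the chart in 1.2 so that $T_{\mathrm{id}}\psi$ is the identity, and take the ball of radius $\rho/2$. Suppose that $\tau^*<\infty$ and that $u$ stays in this ball. For $t_0<\tau^*$, solve the extended system (2) with initial value $(0,u_{t_0})$ and path $W'$. Until $(x,v)$ leaves $U$, (2) and (3) give

$$\|x_t\|\le t(\|u_0\|+\rho),\qquad \|v_t-u_0\|\le\frac\rho2+C\|W'_t\|+C\int_0^t(1+\|W'_r\|)\,dr.$$

Since $W$ is uniformly continuous on $[0,\tau^*+1]$, the exit time from $U$ is at least some $\delta>0$ independent of $t_0$. Taking $t_0>\tau^*-\delta$ and using Proposition 3.1, we continue $u$ beyond $\tau^*$. This is a contradiction. ∎

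### Non-integer Sobolev index

**Remark 4.3.** The index $s$ enters Sections 3 and 4 only through the facts listed in Section 2. The results therefore hold for every real $s>d/2+1$ for which those facts hold. This covers the extension to closed manifolds in [MMS19, Section 4], which rests on the same facts.

## Appendix A. Smoothness of the spray

The idea of this appendix is due to Ebin and Marsden [EM70, Appendix A]: a first order differential operator conjugated by $\Phi$ depends smoothly on $\Phi$.

**A.1.** We use the following facts from linear Hodge theory [Sc95, Chapters 2 and 3]. The fields $\gamma\in\mathfrak X^s_\mu$ with $d\gamma^\flat=0$ are spanned by finitely many smooth fields $\gamma_1,\dots,\gamma_m$. If $\nu$ is the unit normal of $\partial K$ in $K$, then every $H^s$ vector field $Y$ satisfies

$$\|Y\|_{H^s}\le C\Big(\|\operatorname{div}Y\|_{H^{s-1}}+\|\langle Y,\nu\rangle\|_{H^{s-1/2}(\partial K)}+\|dY^\flat\|_{H^{s-1}}+\sum_l|(Y,\gamma_l)_{L^2}|\Big). \tag{8}$$

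Split $X\in\mathcal H$ pointwise as $X^\top+X^\perp$, tangent and normal to $K$. Then $PX:=\Pi X^\top$ projects $\mathcal H$ onto $\mathfrak X^s_\mu$. For a linear operator $L$ acting on functions on $K$, put $L_\Phi X=(L(X\circ\Phi^{-1}))\circ\Phi$.

**Lemma A.2.** *The map $\mathcal P\colon\mathcal D\to L(\mathcal H,\mathcal H)$, $\Phi\mapsto P_\Phi$, is smooth.*

*Proof.* Let $Z_1,\dots,Z_N$ be the tangential parts of the standard basis vectors of $\mathbb R^N$, and put $a_{ij}=\langle\partial_{Z_i}X^\top,Z_j\rangle$. Then $\operatorname{div}X^\top=\sum_ia_{ii}$ and $d(X^\top)^\flat(Z_i,Z_j)=a_{ij}-a_{ji}$. Define $A=(A',A'')$ by

$$A'X=\Big(X^\perp,\ \sum_ia_{ii},\ \langle X,\nu\rangle|_{\partial K}\Big),\qquad A''X=\Big((a_{ij}-a_{ji})_{i,j},\ ((X,\gamma_l)_{L^2})_l\Big).$$

The target of $A$ is a Hilbert space, namely a finite product of copies of $H^s(K)$, $H^{s-1}(K)$, $H^{s-1/2}(\partial K)$ and $\mathbb R$. By (8), $A$ is bounded below. Composition with $\Phi$ is an automorphism of each factor, the trace space being a quotient of $H^s(K)$. So $A_\Phi$ is bounded below as well, and $A_\Phi^*A_\Phi$ is invertible.

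We have $A'P=0$. We also have $A''P=A''$, because $X-PX$ is a normal field plus a gradient. Therefore $A_\Phi P_\Phi=(0,A''_\Phi)$, which gives

$$P_\Phi=(A_\Phi^*A_\Phi)^{-1}A_\Phi^*\,(0,A''_\Phi).$$

It remains to show that $A_\Phi$ is smooth in $\Phi$ in operator norm. After extending $\nu$ smoothly to $K$, we can build $A$ by sums and compositions from three kinds of operators.

- Restriction to $\partial K$ and integration against $\mu$ are unchanged by conjugation.
- Multiplication by $g\in C^\infty(K)$ becomes multiplication by $g\circ\Phi\in H^s$, which is smooth in $\Phi$ by 2.2.
- The derivative $\partial_Z\colon H^s\to H^{s-1}$ along a smooth field $Z$ becomes the derivative along $(T\Phi)^{-1}(Z\circ\Phi)$. In local coordinates this field is $(J^{\mathsf T}J)^{-1}J^{\mathsf T}(Z\circ\Phi)$, where $J$ is the $N\times d$ Jacobian of $\Phi$. It depends smoothly on $\Phi$ in $H^{s-1}$, because products and inverses are smooth in this Banach algebra. ∎

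**Proposition A.3.** *Formula (6) defines a smooth vector field on $T\mathcal D$.*

*Proof.* Given $(\Phi,X)\in T\mathcal D$, take a smooth curve $\Phi_t$ in $\mathcal D$ with $\Phi_0=\Phi$ and $\dot\Phi_0=X$. The curve $(\Phi_t,P_{\Phi_t}X)$ lies in $T\mathcal D$ and starts at $(\Phi,X)$. Its initial velocity $\big(X,(D\mathcal P(\Phi)X)X\big)$ therefore defines a vector field on $T\mathcal D$, which is smooth by Lemma A.2.

Suppose that $X=u\circ\Phi$ with $u$ smooth. Differentiate the identity $P_{\Phi_t}(u\circ\Phi_t)=u\circ\Phi_t$ at $t=0$. Since $(\partial_uu)^\top=\nabla_uu$, we get

$$(D\mathcal P(\Phi)X)X+(\Pi\nabla_uu)\circ\Phi=(\partial_uu)\circ\Phi.$$

Each term is a continuous function of $u\in\mathfrak X^s_\mu$ with values in $C^0$. Smooth fields are dense in $\mathfrak X^s_\mu$, as one sees by applying $\Pi$ to smooth approximations. So the identity holds for all $u\in\mathfrak X^s_\mu$, and the vector field just constructed is (6). ∎
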